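\documentclass[10pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mytheo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\Gr}{G^{\mathrm{ren}}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Low}{\mathcal{L}}

\begin{document}

\title{Regularity and blow-up of the vacuum stress-energy tensor\\ at extremal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-dimensional models predict that the renormalised stress-energy tensor of a quantum field in its ground state blows up at a degenerate horizon. Numerical computations on four-dimensional extremal Reissner--Nordstr\"om suggest that it does not. In this paper we decide the question for the Klein--Gordon field with arbitrary mass $m$ and curvature coupling. On extremal Reissner--Nordstr\"om of mass $M$, we prove that the tensor extends continuously to the event horizon if $m=0$, as Anderson, Hiscock and Loranz found numerically in 1995, and also if $mM>\sqrt3/2$. For $0<mM\le\sqrt3/2$ it blows up at an explicit rate, except for one value of the coupling. The massless result rests on a cancellation, which fails for the minimally coupled field when the cosmological constant is non-zero. As an application, we show that no stationary Hadamard state of a light, massive, minimally coupled field has a bounded stress-energy tensor at the horizon.
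\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction and background}

The quantised Klein--Gordon field
\begin{equation}\label{KG}
(\square_g-m^2-\xi\,\mathrm{Scal}_g)\psi=0
\end{equation}
acts on the geometry through the expectation value $\TT$ of its renormalised stress-energy tensor. If $\TT$ is unbounded at an event horizon, then this effect cannot be neglected there, however large the black hole. In this article we determine the behaviour of $\TT$ at static, spherically symmetric, extremal horizons. We first recall what is known.

For sub-extremal black holes, the ground state of the static Killing field, called the Boulware state, is singular at the horizon \cite{Can}. The regular equilibrium state is thermal at the Hawking temperature \cite{KW,San}. For extremal black holes this temperature is zero, so the ground state is the natural equilibrium state. There is no bifurcation sphere, and the constructions of the sub-extremal theory do not apply.

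Write the metric as $-f\,dt^2+f^{-1}dr^2+r^2g_{\s^2}$. Up to bounded terms and a positive factor, the energy density seen by an observer falling freely through the horizon is
\begin{equation}\label{TYYintro}
\TT(Y,Y)=f^{-1}\big(\TT^r{}_r-\TT^t{}_t\big),
\end{equation}
where $Y$ is the vector field $\partial_r$ of ingoing Eddington--Finkelstein coordinates. On extremal Reissner--Nordstr\"om (ERN) we have $f=(1-M/r)^2$. Regularity therefore requires $\TT^r{}_r-\TT^t{}_t$ to vanish to \emph{second} order at $r=M$. The symmetry of the near-horizon geometry $AdS_2\times\s^2$ only suggests that it tends to zero.

Trivedi \cite{Tri} showed that for a conformal field in two dimensions \eqref{TYYintro} blows up like $(r-M)^{-1}$. The analytic approximations of \cite{FZ,AHS} predict the same in four dimensions. However, Anderson, Hiscock and Loranz \cite{AHL} computed $\TT$ numerically for massless fields on ERN, down to $r=1.001M$, and saw no divergence. The same authors asked whether Trivedi's divergence occurs for other four-dimensional extremal black holes \cite{LHA}. Morgan, Thom, Winstanley and Young \cite{MTWY} derived a necessary condition for regularity from the conservation law, and expected it to fail for static states in general. Most recently, Arrechea, Breen, Ottewill, Pisani and Taylor \cite{ABOPT} reported numerical evidence for regularity on ERN regardless of the mass and coupling of the field. To our knowledge, neither regularity nor blow-up has been proved for any four-dimensional extremal black hole.

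\subsection{Overview of the main theorems}

We give here informal statements, all but the last of which concern the ground state. The precise statements are in Section \ref{sec:thms}. The first result confirms the prediction of \cite{AHL}.

\begin{mytheo}[Rough version of Theorem \ref{thm:ERN}(i)]\label{r1}
On ERN, if $m=0$ or $mM>\sqrt3/2$, then for every $\xi$ the tensor $\TT$ extends continuously to the future and past event horizons.
\end{mytheo}

The second result shows that the restriction on the mass is sharp. In particular, the conclusion suggested in \cite{ABOPT} does not hold for all masses.

\begin{mytheo}[Rough version of Theorem \ref{thm:ERN}(ii), (iii)]\label{r2}
On ERN, let $0<mM\le\sqrt3/2$ and $\gamma=\sqrt{1+4m^2M^2}$. Then $\TT(Y,Y)$ blows up like $(r-M)^{\gamma-2}$, or logarithmically if $\gamma=2$, unless $\xi=\frac{\gamma+1}{4(\gamma+2)}$. For this one coupling, $\TT$ extends continuously to the horizons.
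\end{mytheo}

The exceptional coupling lies in $(\frac16,\frac3{16}]$, so both minimal and conformal coupling lead to blow-up. The third result answers the question of \cite{LHA}.

\begin{mytheo}[Rough version of Theorem \ref{thm:Lambda}]\label{r3}
For the massless, minimally coupled field on extremal Reissner--Nordstr\"om--(anti-)de Sitter with horizon radius $r_0$, the component $\TT(Y,Y)$ blows up like $(r-r_0)^{-1}$.
\end{mytheo}

All three theorems follow from one asymptotic formula, Theorem \ref{thm:main}, which holds for a general class of spherically symmetric extremal horizons. For the massless field, the coefficient of Trivedi's divergence is proportional to $(r^2f)'''(r_0)$. It vanishes on ERN because $r^2f=(r-M)^2$. Finally, the blow-up cannot be removed by choosing another stationary state.

\begin{mytheo}[Rough version of Theorem \ref{thm:stat}]\label{r4}
On ERN, if $0<mM\le\sqrt3/2$ and $\xi=0$, then $\TT(Y,Y)\to+\infty$ at the horizon in every stationary Hadamard state.
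\end{mytheo}

\subsection{Related works}

For two-dimensional fields on extremal black holes formed in collapse, the in-vacuum is not stationary and has a regular stress-energy tensor \cite{BFFFN,FF}. For heavy fields on ERN, the DeWitt--Schwinger approximation is regular \cite{Mat}. That approximation is local in the curvature, so it does not see the non-integer power in Theorem \ref{r2}.

The exponent $\gamma$ is familiar from the low-frequency analysis of fields near an $AdS_2$ throat \cite{FLMV}. Horowitz, Kolanowski and Santos \cite{HKS} showed that such non-integer exponents produce infinite tidal forces on classically deformed extremal black holes. Theorem \ref{r2} is a quantum counterpart of this mechanism, in which the background is smooth and no deformation is imposed. For the classical horizon instability of ERN we refer to Aretakis \cite{Are}.

\subsection{Discussion on backreaction}

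The semiclassical Einstein equations relate $\TT(Y,Y)$ to $\mathrm{Ric}(Y,Y)$. The source in this equation is unbounded but integrable in Theorem \ref{r2}, and not integrable in Theorem \ref{r3}. We work on fixed backgrounds and prove nothing about solutions of the coupled system. We also make no claim about non-stationary states, or about the Hadamard condition across the horizon.

\subsection{Overview of paper}
\begin{itemize}
\item Sections \ref{sec:geom} and \ref{sec:state} introduce the spacetimes, the ground state and $\TT$.
\item Section \ref{sec:thms} states the results, and Section \ref{sec:tech} outlines the proof.
\item Sections \ref{sec:radial} and \ref{sec:green} derive a near-horizon expansion of the Green function.
\item Section \ref{sec:coeff} computes the coefficients that matter and proves Theorem \ref{thm:main}.
\item Sections \ref{sec:app1} and \ref{sec:app2} contain the applications. Two elementary estimates are proved in the appendix.
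\end{itemize}

\section{Geometry and notation}\label{sec:geom}

\subsection{Black hole exterior}

Let $0<x_\infty\le\infty$. On $\R_t\times(0,x_\infty)_x\times\s^2$ consider
\[
g=-f(x)\,dt^2+f(x)^{-1}dx^2+r(x)^2g_{\s^2},\qquad U(x):=m^2+\xi\,\mathrm{Scal}_g .
\]
We make the following assumptions.
\begin{enumerate}
\item[(A1)] The functions $f$ and $r$ are real-analytic on $[0,x_\infty)$, with $r>0$ there. Moreover $f>0$ for $x>0$, and $f(0)=f'(0)=0<f''(0)$.
\item[(A2)] The quantity $r(x)\int_x^{x_\infty}(r^2f)^{-1}db$ is finite, and bounded as $x\to x_\infty$.
\item[(A3)] $U\ge0$, and either $U(0)>0$ or $U\equiv0$.
\end{enumerate}
With $v=t+\int f^{-1}dx$, the metric $g=-f\,dv^2+2\,dv\,dx+r^2g_{\s^2}$ extends analytically across the future event horizon $\mathcal H^+=\{x=0\}$. The coordinate vector field $Y=\partial_x$ of this chart is null and satisfies $\nabla_YY=0$. In static coordinates, $Y=\partial_x-f^{-1}\partial_t$. The past horizon $\mathcal H^-$ is obtained by $t\mapsto-t$.

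We choose the unit of length so that $f''(0)=2$, and set
\[
r_0=r(0),\qquad \varrho=\frac r{r_0},\qquad h=\frac{\varrho^2f}{x^2},\qquad q=\varrho^4,\qquad \vartheta=x^2h\,\partial_x .
\]
Then $h(0)=q(0)=1$. We write $h_1=h'(0)$, $q_1=q'(0)$ and $U_1=(\varrho^2U)'(0)$. The operator $L_0=-r_0^{-2}\Delta_{\s^2}+U(0)$ has eigenvalues $\lambda_\ell$, and we set
\[
\lambda_\ell=\frac{\ell(\ell+1)}{r_0^2}+U(0),\qquad \gamma_\ell=\sqrt{1+4\lambda_\ell},\qquad \beta_\ell=\frac{\gamma_\ell-1}2 .
\]

For ERN our units give $M=r_0=1$, $r=1+x$, $h\equiv1$ and $U=m^2$. For the extremal solutions with cosmological constant $\Lambda$, with $2\Lambda r_0^2<1$, we have $x=r-r_0$ and
\begin{equation}\label{RNL}
r^2f=(r-r_0)^2\Big(1-\frac\Lambda3(r^2+2r_0r+3r_0^2)\Big),\qquad h_1=-\frac{4\Lambda r_0}{3(1-2\Lambda r_0^2)} .
\end{equation}
For $\Lambda\le0$ we take $x_\infty=\infty$. For $\Lambda>0$ we take $x_\infty$ strictly inside the cosmological horizon, which amounts to placing a Dirichlet wall there. In these examples (A1) and (A2) hold.

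\subsection{Near-horizon rescaling}

The Euclidean section is $g^E=f\,d\tau^2+f^{-1}dx^2+r^2g_{\s^2}$. Write $f=x^2\phi(x)$. In the coordinates $T=\varepsilon\tau$, $y=x/\varepsilon$, the metric and the potential become
\begin{equation}\label{geps}
g^E_\varepsilon=y^2\phi(\varepsilon y)\,dT^2+\frac{dy^2}{y^2\phi(\varepsilon y)}+r(\varepsilon y)^2g_{\s^2},\qquad U(\varepsilon y).
\end{equation}
This family is smooth up to $\varepsilon=0$. There it is the Euclidean section $\mathbb H^2\times\s^2$ of the \emph{near-horizon geometry}, which is given by $f=x^2$, $r=r_0$, $U=U(0)$ and $x_\infty=\infty$. For ERN this is the Bertotti--Robinson spacetime.

\subsection{Additional notation}

Fix $\delta\in(0,\frac14)$ such that no $\gamma_\ell$ lies in $(1,1+2\delta]\cup(2,2+2\delta]$. Put
\[
e_\ell(x)=x^{\gamma_\ell}\quad\text{if }\gamma_\ell\notin\{1,2\},\qquad e_\ell(x)=x^{\gamma_\ell}\log x\quad\text{if }\gamma_\ell\in\{1,2\}.
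\]
We distinguish three cases, and attach to each a number $\kappa$ and a finite set $\Low$:
\begin{center}
\begin{tabular}{llll}
Case I: & $U(0)>0$, & $\kappa=2+\delta$, & $\Low=\{\ell:\gamma_\ell\le2\}$;\\
Case II: & ERN with $m=0$, & $\kappa=2+\delta$, & $\Low=\emptyset$;\\
Case III: & $U\equiv0$, & $\kappa=1+\delta$, & $\Low=\{0\}$.
\end{tabular}
\end{center}
Case II is an instance of Case III in which we obtain more information. Note that $\gamma_\ell=1$ exactly when $U\equiv0$ and $\ell=0$.

\begin{definition}
We say that $\Phi(\varepsilon)$ \emph{has an expansion} if, as $\varepsilon\downarrow0$,
\[
\Phi(\varepsilon)=\sum_{0\le i<\kappa}\varepsilon^i\Phi_i+\sum_{\ell\in\Low}e_\ell(\varepsilon)\Phi^{(\ell)}+O(\varepsilon^\kappa),
\]
where $i$ is an integer.
\end{definition}
The coefficients are unique. The property is preserved under multiplication by smooth functions of $\varepsilon$ and under $\varepsilon\mapsto c\varepsilon$.

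For functions of $\ell$ and a rescaled frequency $z\ge0$, we put $\Pi=1+\ell+z$. We write $\Phi=O_*(\Phi')$ if $|\Phi|\le C\Pi^C\Phi'$, with $C$ independent of $\ell$, $z$ and the radial variables. If $\theta$ is the angle between $n,n'\in\s^2$, we write
\[
\Syn[\Phi_\ell](T,n)=\sum_{\ell\ge0}\frac{(2\ell+1)P_\ell(\cos\theta)}{4\pi^2r_0^2}\int_0^\infty\cos(zT)\,\Phi_\ell(z)\,dz .
\]
For $\Phi_\ell=O_*(1)$ this is a distribution in $(T,n)$.

\section{The ground state and its stress-energy tensor}\label{sec:state}

\subsection{The Green function}

Let $\mathsf A$ be the Friedrichs extension of $-fr^{-2}(\partial_xr^2f\partial_x+\Delta_{\s^2})+fU$ on $L^2(r^2f^{-1}dx\,dn)$. The ground state has the two-point function $W=(2\sqrt{\mathsf A})^{-1}e^{-i(t-t')\sqrt{\mathsf A}}$. Its Euclidean version $G=(2\sqrt{\mathsf A})^{-1}e^{-|\tau-\tau'|\sqrt{\mathsf A}}$ is a Green function of $P=-\Delta_{g^E}+U$. Separation of variables leads to
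\begin{equation}\label{radial}
\vartheta^2p=(\omega^2q+x^2h\mu_\ell)\,p,\qquad \mu_\ell=r_0^{-2}\ell(\ell+1)+\varrho^2U .
\end{equation}
Equation \eqref{radial} has a positive non-decreasing solution $p=p_{\ell\omega}$; see Lemma \ref{lem:ric}. Since $\int_0(x^2hp^2)^{-1}dx=\infty$, this is the principal solution at $x=0$, and it is unique up to a factor. The Friedrichs extension selects the principal solutions at both endpoints \cite{NZ}. Hence $G=\Syn[G_{\ell\omega}(x,x')](\tau-\tau',n)$, with $\omega$ as the frequency variable and
\begin{equation}\label{Gl}
G_{\ell\omega}(x,x')=p(x)p(x')\int_{\max(x,x')}^{x_\infty}\frac{db}{b^2h\,p(b)^2}\ \le\ \int_{\max(x,x')}^{x_\infty}\frac{db}{b^2h}.
\end{equation}
Note that $G$ is even in $\tau-\tau'$, and symmetric under the exchange of $x$ and $x'$ alone.

For $\omega=0$, the point $x=0$ is a regular singular point of \eqref{radial}. We normalise $p_{\ell0}=x^{\beta_\ell}\hat p_\ell$, with $\hat p_\ell$ smooth and $\hat p_\ell(0)=1$. For $\ell\in\Low$, Taylor expansion of $(h\hat p_\ell^2)^{-1}$ shows that there is a constant $B_\ell$ with
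\begin{equation}\label{Sl}
S_\ell(x):=x^{\gamma_\ell}\int_x^{x_\infty}\frac{db}{b^{\gamma_\ell+1}h\,\hat p_\ell^2}=B_\ell\,e_\ell(x)+(\text{a function smooth up to }x=0).
\end{equation}
If $\gamma_\ell\in\{1,2\}$, then $-B_\ell$ is the Taylor coefficient of $b^{\gamma_\ell}$ in $(h\hat p_\ell^2)^{-1}$. In Case III we have $\hat p_0=1$, and so $B_0=h_1$.

\subsection{Renormalisation}

Let
\[
H=\frac1{8\pi^2}\Big(\frac{\mathcal U}\sigma+\sum_{j=0}^Nv_j\sigma^j\log\sigma\Big)
\]
be the Hadamard parametrix of $P$, where $\sigma$ is half the squared distance. We use the following standard facts \cite{Fri}. The coefficients $\sigma,\mathcal U,v_j$ are analytic on convex normal neighbourhoods, and they depend smoothly on parameters in the metric and potential. For any given $k$ and $N$ large, $PH$ differs from the delta distribution by a function that is jointly $C^k$ in both points and the parameters. The Lorentzian coefficients are obtained by the continuation $\tau=it$.

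We put $\Gr=G-H$. Only finitely many derivatives of $\Gr$ will be used. We fix $N$ large enough for all of them, and call the resulting remainders smooth.

Let $\Psi$ and $\Psi_{ab}$ be the values of $\Gr$ and $\nabla_a\nabla_{b'}\Gr$ on the diagonal, with $\partial_t=i\partial_\tau$. The renormalised stress-energy tensor is
\begin{equation}\label{Tdef}
\TT_{ab}=\Psi_{ab}-\tfrac12g_{ab}(g^{cd}\Psi_{cd}+m^2\Psi)+\xi\big(\mathrm{Ein}_{ab}\Psi-\nabla_a\nabla_b\Psi+g_{ab}\square_g\Psi\big)+C_{ab}.
\end{equation}
Here $C_{ab}$ is a polynomial in the metric, $m^2$, the curvature and its derivatives. It contains the term that restores conservation and the renormalisation ambiguities \cite{Mor,HW}. It is smooth across the horizon, and our results hold for every choice of it.

This Euclidean definition is the one used in \cite{AHL,ABOPT}. On ERN the ground state is a Hadamard state in the exterior \cite{SV}, and $W$ is the continuation of $G$ at spacelike separation. So \eqref{Tdef} agrees with Lorentzian point splitting.

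By symmetry,
\begin{equation}\label{Tdec}
\TT=\TT^t{}_t\,(-f\,dt^2+f^{-1}dx^2)+\TT(Y,Y)\,dx^2+\TT^\theta{}_\theta\,r^2g_{\s^2},\qquad \TT(Y,Y)=\frac{\TT^x{}_x-\TT^t{}_t}f .
\end{equation}
The three tensors in \eqref{Tdec} are smooth and linearly independent at $\mathcal H^\pm$. Thus $\TT$ extends continuously to $\mathcal H^\pm$ if and only if their three coefficients have finite limits as $x\downarrow0$.

\section{Main theorems}\label{sec:thms}

\subsection{Asymptotics at a general extremal horizon}

Define
\begin{equation}\label{consts}
\xi_\gamma=\frac{\gamma+1}{4(\gamma+2)},\qquad
\mathcal A(\gamma)=\frac{\sqrt\pi\,\Gamma(\gamma+\frac12)\,\Gamma(\frac{\gamma+1}2)^2}{\Gamma(\gamma+1)\,\Gamma(\frac\gamma2)^2},\qquad
c_\ell=\frac{(2\ell+1)\,\mathcal A(\gamma_\ell)\,B_\ell}{4\pi^2r_0^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}. As $x\downarrow0$, the components $\TT^t{}_t$, $\TT^x{}_x$ and $\TT^\theta{}_\theta$ converge to their values in the ground state of the near-horizon geometry. In Cases I and II there is a constant $t_0$ such that
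\begin{equation}\label{mainI}
\TT(Y,Y)=\sum_{\ell\in\Low}c_\ell\,(\xi_{\gamma_\ell}-\xi)\,e_\ell''(x)+t_0+O(x^\delta).
\end{equation}
In Case III,
\begin{equation}\label{mainIII}
\TT(Y,Y)=\frac{(1-6\xi)\,h_1}{48\pi^2r_0^2}\,\frac1x+O(x^{\delta-1}).
\end{equation}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\subsection{Applications}

\begin{theorem}\label{thm:ERN}
Consider ERN of mass $M$, and let $m\ge0$, $\xi\in\R$, $\gamma=\sqrt{1+4m^2M^2}$ and $x=(r-M)/M$.
\begin{enumerate}
\item[\rm(i)] If $m=0$ or $mM>\sqrt3/2$, then $\TT$ extends continuously to $\mathcal H^\pm$.
\item[\rm(ii)] If $0<mM<\sqrt3/2$, then $M^4\,\TT(Y,Y)=\mathcal C\,(\xi_\gamma-\xi)\,x^{\gamma-2}+t_0+O(x^\delta)$, where
\[
\mathcal C=\frac{\mathcal A(\gamma)\,(2mM)^\gamma\,\Gamma(2-\gamma)\,\Gamma(\frac{1+\gamma}2+mM)}{4\pi^2\,\Gamma(1+\gamma)\,\Gamma(\frac{1-\gamma}2+mM)}>0 .
\]
\item[\rm(iii)] If $mM=\sqrt3/2$, then $M^4\,\TT(Y,Y)=\frac9{512}\big(\frac3{16}-\xi\big)\log\frac1x+t_0+O(x^\delta)$.
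\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, $t_0$ is a constant, and $\TT$ extends continuously to $\mathcal H^\pm$ if and only if $\xi=\xi_\gamma$.
\end{theorem}

\begin{theorem}\label{thm:Lambda}
On the spacetimes \eqref{RNL} with $m=\xi=0$,
\[
\lim_{r\downarrow r_0}\,(r-r_0)\,\TT(Y,Y)=-\frac{\Lambda}{36\pi^2r_0(1-2\Lambda r_0^2)} .
\]
\end{theorem}

\begin{theorem}\label{thm:stat}
On ERN let $\xi=0$ and $0<mM\le\sqrt3/2$. Let $\TT'$ be the stress-energy tensor of any Hadamard state on the exterior whose two-point function is invariant under time translations. Then $\TT'(Y,Y)\ge\TT(Y,Y)$ everywhere. In particular, $\TT'(Y,Y)\to+\infty$ as $r\downarrow M$.
\end{theorem}

These three theorems are proved in Sections \ref{sec:app1} and \ref{sec:app2}.

\section{Overview of techniques and key ideas}\label{sec:tech}

By \eqref{Tdec}, we need to understand $\Gr$ to second order in the scaling parameter $\varepsilon$. The proof has three parts.

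\subsection{Separating short and long distances}
We compare $G$ with the Green function that has a Dirichlet wall at $x=2\varepsilon$. After rescaling and subtracting $H$, the latter is smooth in $\varepsilon$ by elliptic theory. The difference of the two Green functions is an exponentially convergent mode sum, which needs no renormalisation. We expand it using a Riccati equation. The non-smooth terms $e_\ell(\varepsilon)$ come only from the finitely many modes in $\Low$.

\subsection{Splitting points along the sphere}
The expansion contains a term of order $\varepsilon$, which could produce Trivedi's $x^{-1}$ divergence. To compute it, we keep the two points apart on one sphere. They then remain spacelike separated up to the horizon, so the contribution of $H$ to $\TT(Y,Y)$ is bounded. It is thus enough to study $G$ itself. We never need the explicit form of the Hadamard coefficients.

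\subsection{Time integrals}
The restriction $u$ of $G$ to $x=x'$ solves a third-order equation, a version of the Gelfand--Dickey equation for the diagonal of a resolvent \cite{GD}. We integrate this equation twice in time, that is, against $\tau\,d\tau$. (Iterated time integrals, written as integrals with time weights, were used for classical waves on ERN in \cite{AAG}.) The unknown first-order correction to the integral of $u$ drops out, and the remaining identity determines the coefficient of $x^{-1}$. This coefficient is zero if $u$ decays faster than $\tau^{-2}$. If $U\equiv0$, the spherical mean of $u$ decays exactly like $\tau^{-2}$, and leaves a boundary term proportional to $h_1$.

\section{Estimates for the radial equation}\label{sec:radial}

\subsection{The Riccati equation}

Let $k_\ell(x,z)=x\,p'_{\ell\omega}(x)/p_{\ell\omega}(x)$, evaluated at $\omega=xz$. Put $\alpha_\ell=1+\delta$ if $\gamma_\ell>1$, and $\alpha_\ell=\frac12$ if $\gamma_\ell=1$. We drop the index $\ell$ when no confusion can arise.

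\begin{lemma}\label{lem:ric}
There is a $b_0>0$ such that $k(\cdot,z)$ is smooth on $[0,b_0]$ for all $\ell$ and $z\ge0$, and the following hold for all $j\ge0$.
\begin{enumerate}
\item[\rm(a)] $|\partial_x^jk|\le C_j\Pi$ and $k\ge c(\ell+z)-1$.
\item[\rm(b)] $k(0,z)$ is the corresponding function of the near-horizon geometry, where $p=y^{-1/2}K_{\gamma/2}(z/y)$ for $z>0$. Moreover $k(0,0)=\beta$ and $1+2k(x,0)\ge(1-\frac\delta8)\gamma$.
\item[\rm(c)] $k(x,z)\ge k(x,0)\ge0$ and $\partial_x^j\big(k(x,z)-k(x,0)\big)=O_*(z^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=1+xh'/h$, and take $b_0$ so small that $\frac12\le A\le2$ on $[0,b_0]$. For $x\in[0,b_0]$ and $s\in(0,1]$, consider
\begin{equation}\label{ric}
s\partial_s\varkappa+A(xs)\varkappa+\varkappa^2=\frac q{h^2}(xs)\,\frac{z^2}{s^2}+\frac{\mu_\ell}h(xs).
\end{equation}
For $x>0$ this is \eqref{radial} with $\omega=xz$, written for $\varkappa(s)=xs\,p'(xs)/p(xs)$. For $x=0$ it is the same equation in the near-horizon geometry. By uniqueness of the principal solution, \eqref{ric} has at most one non-negative solution on $(0,1]$.

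We first solve \eqref{ric} on $[\eta,1]$ with $\varkappa(\eta)=\ell+z/\eta$. Let $\Pi_s=1+\ell+z/s$. The right-hand side lies between $c(\ell+z/s)^2$ and $C\Pi_s^2$. So, for $c'$ small and $C'$ large, $\max\{0,c'(\ell+z/s)-1\}$ is a lower barrier and $C'\Pi_s$ is an upper barrier. In particular, $A+2\varkappa\ge c''\Pi_s$.

For $j\ge1$, the derivative $\varkappa_j=\partial_x^j\varkappa$ vanishes at $s=\eta$ and solves
\[
s\partial_s\varkappa_j+(A+2\varkappa)\varkappa_j=R_j .
\]
If $|\varkappa_i|\le Cs^i\Pi_s$ for $i<j$, then $|R_j|\le Cs^j\Pi_s^2$. Since $s^j\Pi_s$ is non-decreasing, a large multiple of it is a barrier for $\pm\varkappa_j$. By induction, $|\varkappa_j|\le C_js^j\Pi_s$ for all $j$, uniformly in $\eta$.

Let $\eta\to0$ and apply Arzel\`a--Ascoli. We obtain a non-negative solution on $(0,1]$ that is smooth in $x$ and obeys the same bounds. This gives the existence of $p$ near $x=0$. The solution $p$ stays positive and non-decreasing on $(0,x_\infty)$, because the coefficient in \eqref{radial} is non-negative. By uniqueness, $\varkappa(s)=k(xs,z/s)$. This proves (a) and the first two claims of (b). Since $k(x,0)=\beta+O(x(1+\ell))$ and $\gamma\ge c(1+\ell)$, we can decrease $b_0$ so that
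\begin{equation}\label{damp}
|A(x)-1|+|1+2k(x,0)-\gamma|\le\tfrac\delta8\gamma\qquad\text{for all $\ell$ and all $x\le b_0$}.
\end{equation}
This completes (b).

For (c), let $\varkappa^z$ and $\varkappa^0$ be the solutions with frequencies $z$ and $0$. Their difference $d$ satisfies
\[
s\partial_sd+(A+\varkappa^z+\varkappa^0)\,d=\frac q{h^2}(xs)\,\frac{z^2}{s^2}.
\]
It is non-negative for the approximating solutions, and hence in the limit. For $z\ge1$ the bound in (c) follows from (a). For $z\le1$ we work on $s\in[z,1]$. By \eqref{damp}, the coefficient of $d$ is at least $\alpha+\delta/2$. The right-hand side is $O((z/s)^\alpha)$, and $d(z)=O_*(1)$. Comparison with a multiple of $(z/s)^\alpha$ gives $d=O_*((z/s)^\alpha)$. Differentiating in $x$ gives equations for $\partial_x^jd$ with the same coefficient, with initial values $O_*(1)$ and, inductively, with right-hand sides $O_*((z/s)^\alpha)$. So they obey the same bound. Now set $s=1$.
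\end{proof}

\subsection{Expansion of the radial Green function}

Let $\gd_\ell(x,z)=x\,G_{\ell,xz}(x,x)$. With $\nu=\gamma_\ell/2$, put
\[
a_\ell(z)=\Big(\frac{2^{1-\nu}z^\nu K_\nu(z)}{\Gamma(\nu)}\Big)^2 .
\]
The standard formula for $\int_0^\infty z^{2\nu}K_\nu^2\,dz$ \cite[6.576.4]{GR} gives $\int_0^\infty a_\ell\,dz=\mathcal A(\gamma_\ell)$.

\begin{proposition}\label{prop:g}
The function $\gd_\ell(x,z)$ has an expansion in $x$, with coefficients $O_*(1)$ and remainder $O_*(x^\kappa)$. Moreover:
\begin{enumerate}
\item[\rm(i)] the constant term $\gd_{\ell,0}$ is the corresponding function of the near-horizon geometry;
\item[\rm(ii)] the coefficient of $e_{\ell'}$ is $B_\ell a_\ell(z)$ if $\ell'=\ell$, and zero otherwise;
\item[\rm(iii)] if $\gamma_\ell>1$, the coefficients of $x^i$ satisfy $\gd_{\ell,i}(z)-\gd_{\ell,i}(0)=O_*(z^{1+\delta})$ for $i=0,1$.
\end{enumerate}
\end{proposition}

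\begin{proof}
For $y\ge1$ and $xy\le b_0$, let
\[
E(x,y,z)=\frac{p(x)^2}{p(xy)^2}=\exp\Big(-2\int_1^yk(xs,z/s)\,\frac{ds}s\Big).
\]
By Lemma \ref{lem:ric}(a), $\partial_x^j\log E=O_*(y^j)$ for $j\ge1$. By \eqref{Gl},
\begin{equation}\label{gsplit}
\gd(x,z)=\int_1^{b_0/x}\frac{E(x,y,z)}{h(xy)}\,\frac{dy}{y^2}+x\,E(x,b_0/x,z)\,G_{\ell,xz}(b_0,b_0).
\end{equation}
Since $0<E\le1$, dominated convergence gives (i) as soon as the expansion is established.

\emph{Step 1: modes with $\gamma>1$, to first order.} By Lemma \ref{lem:ric}(b) and (c), $E\le y^{-\delta}$. The last term of \eqref{gsplit} is therefore $O(x^{1+\delta})$. Lemma \ref{lem:taylor} with $a=1+\delta$ gives $\gd=\gd_{\ell,0}+x\gd_{\ell,1}+O_*(x^{1+\delta})$, where
\[
\gd_{\ell,i}(z)=\int_1^\infty\partial_x^i\Big(\frac{E(x,y,z)}{h(xy)}\Big)\Big|_{x=0}\frac{dy}{y^2}.
\]
By Lemma \ref{lem:ric}(c), $\log\big(E(x,y,z)/E(x,y,0)\big)$ is non-positive, and both it and its first $x$-derivative are $O_*(z^{1+\delta})$. Also $E(0,y,0)=y^{1-\gamma}\le y^{-2\delta}$. So the integrands at $z$ and at $0$ differ by $O_*(z^{1+\delta}y^{i-2-2\delta})$. This proves (iii).

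\emph{Step 2: modes with $\gamma>2$.} Now $E\le y^{-1-\delta}$. The same argument with $a=2+\delta$ gives a quadratic polynomial with remainder $O_*(x^{2+\delta})$.

\emph{Step 3: modes $\ell\in\Low$.} Put $\alpha_*=\min(\alpha,1)$. By Lemma \ref{lem:ric}(b) and the behaviour of $K_\nu$ at zero,
\[
a(z)=\exp\Big(-2\int_1^\infty\big(k(0,z/s)-\beta\big)\frac{ds}s\Big)\le1 .
\]
We compare $E$ with $E_*=a(z)\,y^{-2\beta}\,\hat p(xy)^{-2}$. Let $R(x,z)=k(x,z)-k(x,0)-k(0,z)+\beta$. Since $\log\hat p(b)=\int_0^b(k(s,0)-\beta)\,ds/s$, we have
\[
\Theta:=\log\frac E{E_*}=-2\int_1^yR(xs,z/s)\,\frac{ds}s+2\int_y^\infty\big(k(0,z/s)-\beta\big)\frac{ds}s+2\log\hat p(x).
\]
By Lemma \ref{lem:ric}(c), $R=O_*(xz^\alpha)$ and $\partial_x^jR=O_*(z^\alpha)$. Using $x\le b_0/y$, we get $\partial_x^j\Theta=O_*(y^{j-\alpha_*})$ for all $j\ge0$.

Both $E$ and $E_*$ are $O(y^{-2\beta})$, and the $j$-th $x$-derivatives of their logarithms are $O_*(y^j)$. From $E-E_*=\Theta\int_0^1E^tE_*^{1-t}\,dt$ we conclude that
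\begin{equation}\label{EE}
\partial_x^j(E-E_*)=O_*(y^{j+1-\gamma-\alpha_*}).
\end{equation}
In Cases I and III, $\gamma+\alpha_*\ge\kappa$.

In \eqref{gsplit}, replace $E$ by $E_*$ and $G_{\ell,xz}$ by $G_{\ell0}$. By \eqref{EE} and Lemma \ref{lem:taylor} with $a=\kappa$, the integral changes by a polynomial plus $O_*(x^\kappa)$. By \eqref{EE} and Lemma \ref{lem:outer}, the last term changes by $O_*(x^{\gamma+\alpha_*})$. After the replacement, \eqref{gsplit} equals
\[
a(z)\,x^\gamma\Big(\int_x^{b_0}\frac{db}{b^2h\,p_{\ell0}^2}+\frac{G_{\ell0}(b_0,b_0)}{p_{\ell0}(b_0)^2}\Big)=a(z)\,S_\ell(x).
\]
By \eqref{Sl}, this gives the expansion and (ii).

Steps 1--3 cover all modes in Cases I and III. In Case II we have $\gamma_\ell=2\ell+1$, so only $\ell=0$ remains. It is treated in Lemma \ref{lem:swave}.
\end{proof}

\subsection{The massless spherical mean on ERN}

For this mode we must exclude logarithms at second order, and this depends on the geometry at infinity.

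\begin{lemma}\label{lem:swave}
In Case II, $\gd_0(x,z)$ is a quadratic polynomial in $x$ with coefficients $O_*(1)$, up to a remainder $O_*(x^{5/2})$.
\end{lemma}

\begin{proof}
For $z=0$ we have $\gd_0=1$, so let $z>0$. Equation \eqref{radial} reads $(x^2p')'=\omega^2(1+x)^4x^{-2}p$. It is invariant under the Couch--Torrence inversion $p(x)\mapsto x^{-1}p(1/x)$ \cite{CT}, which exchanges the principal solutions at the two ends. Computing the Wronskian gives
\begin{equation}\label{gCT}
\gd_0(x,z)=\frac1{1+k(x,z)+\chi(1)},\qquad \chi(s):=s\,\frac{bp'(b)}{p(b)}\Big|_{b=s/x},\qquad \omega=xz .
\end{equation}
The function $\chi$ is non-negative and solves $\chi'+\chi^2/s^2=z^2(s+x)^4/s^2$. It is bounded near $s=0$ by Lemma \ref{lem:ric}(a). So $j=\chi-zx^2$ is a bounded solution of
\begin{equation}\label{jeq}
j'+\frac{(2zx^2+j)\,j}{s^2}=z^2\Big(s^2+4xs+6x^2+\frac{4x^3}s\Big).
\end{equation}
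The coefficient $(2zx^2+j)/s^2$ is at least $zx^2/s^2$, which is not integrable at $0$. Variation of constants from $s=0$ therefore applies, and shows that $j\ge0$.

Let $j_0=s(zs\coth(zs)-1)$, which solves $j_0'+j_0^2/s^2=z^2s^2$. Define $j_1,j_2$ by $j_1(0)=j_2(0)=0$ and
\[
j_1'+\frac{2j_0j_1}{s^2}=4z^2s,\qquad j_2'+\frac{2j_0j_2}{s^2}=6z^2-\frac{j_1^2+2zj_0}{s^2}.
\]
On $[0,1]$ we have
\[
0\le j_0\le\tfrac13z^2s^3,\qquad 0\le j_1\le2z^2s^2,\qquad j_2\ge-3\Pi^4s^2,\qquad |j_2|\le Cz^2\Pi^2s .
\]
The function $\tilde j=j_0+xj_1+x^2j_2$ solves \eqref{jeq} up to the error
\[
x^3\Big(\frac{2j_1j_2+2zj_1}{s^2}-\frac{4z^2}s\Big)+x^4\,\frac{j_2^2+2zj_2}{s^2}=O_*\Big(\frac{x^3z^2}s\Big).
\]
Hence $j-\tilde j$ solves a linear equation whose source is minus this error, and whose coefficient is
\[
\frac{2zx^2+j+\tilde j}{s^2}\ge\frac{2zx^2}{s^2}-3x^2\Pi^4 .
\]
If $x\Pi^2\le1$, variation of constants gives
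\[
j(1)-\tilde j(1)=O_*\Big(x^3z^2\int_0^1e^{-2zx^2(1/s-1)}\,\frac{ds}s\Big)=O_*\big(x^3z^2(1+|\log(zx^2)|)\big)=O_*(x^{5/2}).
\]
Insert this and the Taylor expansion of $k$ into \eqref{gCT}, whose denominator is at least $1$. This proves the claim for $x\Pi^2\le1$. For $x\Pi^2\ge1$ it is trivial, because $0<\gd_0\le1$ and $1\le x^{5/2}\Pi^5$.
\end{proof}

\section{The near-horizon expansion}\label{sec:green}

Let $X=\R_T\times(0,2)_y\times\s^2$. Let $G_\varepsilon$ and $H_\varepsilon$ denote $G$ and $H$ in the coordinates of \eqref{geps}. Then $H_\varepsilon$ is the parametrix of $g^E_\varepsilon$, and it is defined for $\varepsilon=0$ as well.

\begin{proposition}\label{prop:exp}
The kernel $G_\varepsilon$ has an expansion on compact subsets of $X\times X$ away from the diagonal. The kernel $G_\varepsilon-H_\varepsilon$ has an expansion on a neighbourhood, independent of $\varepsilon$, of any compact subset of the diagonal. The expansions hold with derivatives, and their constant terms are the corresponding kernels of the near-horizon geometry.
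\end{proposition}

\begin{proof}
Let $P_\varepsilon$ be the operator $P$ for \eqref{geps}. Hardy's inequality gives $\int\psi^2dy\le4\int y^2(\partial_y\psi)^2dy$ for $\psi\in C_c^\infty(X)$. Hence, for small $\varepsilon\ge0$, the quadratic form of $P_\varepsilon$ is uniformly equivalent to the squared norm of $H^1_0(X,g_0^E)$. It depends smoothly on $\varepsilon$, because $y$ is bounded on $X$. So $P_\varepsilon^{-1}:H^{-1}\to H^1_0$ is smooth in $\varepsilon$. Call its kernel $G_\varepsilon^\flat$.

Let $\zeta$ be a cut-off equal to $1$ near the diagonal. For a point $\mathsf p'$ in a compact set, we have $P_\varepsilon(\zeta H_\varepsilon(\cdot,\mathsf p'))=\delta_{\mathsf p'}+R_\varepsilon(\cdot,\mathsf p')$. Here $R_\varepsilon$ is compactly supported and jointly smooth in both points and $\varepsilon$. Therefore
\[
G_\varepsilon^\flat-\zeta H_\varepsilon=-P_\varepsilon^{-1}R_\varepsilon .
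\]
By interior elliptic regularity, applied also to the derivatives in $(\varepsilon,\mathsf p')$, this is jointly smooth up to $\varepsilon=0$.

In the original coordinates, $G^\flat_\varepsilon$ is given by \eqref{Gl} with $x_\infty$ replaced by $2\varepsilon$. Subtracting, and putting $\omega=\varepsilon z$, we find
\begin{equation}\label{far}
G_\varepsilon-G_\varepsilon^\flat=\Syn\Big[\frac{p(\varepsilon y)\,p(\varepsilon y')}{2\,p(2\varepsilon)^2}\ \gd_\ell\big(2\varepsilon,\tfrac z2\big)\Big](T-T',n).
\end{equation}
Here $p(\varepsilon y)/p(2\varepsilon)=\exp(-\int_y^2k(\varepsilon s,z/s)\,ds/s)$. By Lemma \ref{lem:ric}(a) and \eqref{ric}, this ratio is smooth in $(\varepsilon,y)$. It and each of its derivatives is $O(e^{-c\Pi})$ for $y$ in a compact subset of $(0,2)$. We insert Proposition \ref{prop:g} into \eqref{far}. The exponential decay allows us to sum, integrate and differentiate term by term. The claim about the constant terms follows from Proposition \ref{prop:g}(i).
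\end{proof}

Fix $n'\in\s^2$, and for $n\ne n'$ put
\[
u(\tau,x,n)=G(\tau,x,n;0,x,n').
\]
Taking $\varepsilon=x$ and $y=y'=1$ in Proposition \ref{prop:exp}, we obtain
\begin{equation}\label{uexp}
u=\sum_{0\le i<\kappa}x^iu_i(T,n)+\sum_{\ell\in\Low}e_\ell(x)\,u^{(\ell)}(T,n)+O(x^\kappa),\qquad T=x\tau,
\end{equation}
locally uniformly in $T\in\R$ and $n\neq n'$, with smooth coefficients.

The expansion \eqref{uexp} may be differentiated term by term with respect to $T$, $n$, and $x\partial_x$ at fixed $\tau$. For the last of these, note that
\[
G_\varepsilon(T,y,n;0,y,n')=G_{\varepsilon y}(yT,1,n;0,1,n').
\]
The expansion of the left-hand side holds with $y$-derivatives. By uniqueness of the coefficients, it coincides with the expansion \eqref{uexp} of the right-hand side. The same argument applies to $\Gr$, and to derivatives of $G$ and $\Gr$ restricted to $x=x'$.

As a distribution, $u=\Syn[\gd_\ell(x,\cdot)](T,n)$. Proposition \ref{prop:g} and \eqref{consts} therefore give
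\begin{equation}\label{ucoef}
u_i=\Syn[\gd_{\ell,i}],\qquad u^{(\ell)}(0,n)=c_\ell P_\ell(\cos\theta).
\end{equation}

\section{The singular coefficients}\label{sec:coeff}

\subsection{Reduction to separated points}

Let $\vartheta'$ denote $\vartheta$ acting on $x'$. For a kernel $\Phi$, define
\[
I[\Phi]=\Phi\big|_{\tau=\tau',\,x=x'},\qquad F[\Phi]=\big(\vartheta\vartheta'+q\,\partial_\tau^2\big)\Phi\big|_{\tau=\tau',\,x=x'} .
\]
These are functions of $x$ and $\theta$. Our kernels are even in $\tau-\tau'$, and $Y=\partial_x-f^{-1}\partial_t$. Hence, at these pairs of points,
\begin{equation}\label{YY}
YY'\Phi=\big(\partial_x\partial_{x'}+f^{-2}\partial_\tau^2\big)\Phi=(x^2h)^{-2}F[\Phi].
\end{equation}
By Proposition \ref{prop:exp}, there is a $\theta_0>0$ such that $I[\Gr]$ and $x^{-2}F[\Gr]$ have expansions in $x$, with coefficients continuous in $\theta\in[0,\theta_0)$. The same holds for $G$ when $\theta>0$. We denote the coefficients of $I[G]$ by $I_i,I^{(\ell)}$, and those of $x^{-2}F[G]$ by $F_i,F^{(\ell)}$.

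\begin{lemma}\label{lem:H}
If $\theta_0$ is small and $0<\theta<\theta_0$, then the coefficients $I^{(\ell)}$, $F_0$, $F_1$ and $F^{(\ell)}$ are unchanged when $G$ is replaced by $\Gr$.
\end{lemma}

\begin{proof}
For fixed $\theta>0$, the functions $I[H]$ and $x^{-2}F[H]$ are smooth up to $x=0$, because $H_\varepsilon$ is smooth in $\varepsilon$. It remains to show that $F[H]=O(x^4)$.

Let $H^{\rm Lor}$ be the Lorentzian parametrix on a convex normal neighbourhood of a point of $\mathcal H^+$. Consider the pairs $(v,x,n)$, $(v,x,n')$ with $v$ fixed, $x\ge0$ small and $0<\theta<\theta_0$. For these, $\sigma=\frac12r^2\theta^2+O(\theta^3)>0$. So $YY'H^{\rm Lor}$ is analytic there, and it is bounded as $x\downarrow0$ for fixed $\theta$.

For fixed $x>0$ and sufficiently small $\theta$, continuation in time and \eqref{YY} give $YY'H^{\rm Lor}=(x^2h)^{-2}F[H]$. Both sides are analytic in $\theta\in(0,\theta_0)$, so they agree on the whole interval.
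\end{proof}

\subsection{Identities for the Green function}

From now on $n\ne n'$. Introduce the following operators in $(\tau,n)$, which depend on $x$ as a parameter:
\[
V=x^2h\big(-r_0^{-2}\Delta_{\s^2}+\varrho^2U\big)=x^2L_0+x^3(h_1L_0+U_1)+O(x^4),\qquad Q=-q\,\partial_\tau^2+V .
\]
Write $I=I[G]$, $F=F[G]$ and $J=-\partial_\tau^2u|_{\tau=0}$.

\begin{lemma}\label{lem:id}
We have
\begin{align}
F&=\tfrac12\vartheta^2I-VI-2qJ,\label{id1}\\
\vartheta F&=V\vartheta I-(\vartheta q)J,\label{id2}\\
\vartheta^3u&=4Q\,\vartheta u+2(\vartheta Q)\,u .\label{id3}
\end{align}
\end{lemma}

\begin{proof}
We have $\vartheta^2G=Q(x)G$. By the symmetry in $x$ and $x'$, also $\vartheta'^2G=Q(x')G$. Put $Z=\vartheta\vartheta'G|_{x'=x}$. Then $\vartheta^2u=2Qu+2Z$ and $\vartheta Z=Q\,\vartheta u$. Eliminating $Z$ gives \eqref{id3}. Since $F=(Z+q\partial_\tau^2u)|_{\tau=0}$, the same two relations give \eqref{id1} and \eqref{id2}.
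\end{proof}

\begin{proposition}\label{prop:F}
We have $F_0=0$ and
\begin{equation}\label{Fco}
F^{(\ell)}=\xi_{\gamma_\ell}\,\gamma_\ell(\gamma_\ell-1)\,c_\ell P_\ell(\cos\theta),\qquad 6F_1=L_0(2I_1+q_1I_0).
\end{equation}
\end{proposition}

\begin{proof}
The function $x^{-2}J$ has an expansion; call its constant term $J_0$. We compare coefficients in \eqref{id2}. The terms $x^3$ give $2F_0=0$. The terms $x^3e_\ell$, to which $(\vartheta q)J$ does not contribute, give
\[
(\gamma_\ell+2)F^{(\ell)}=\gamma_\ell L_0I^{(\ell)} .
\]
By \eqref{ucoef} and $\lambda_\ell=(\gamma_\ell^2-1)/4$, this is the first identity in \eqref{Fco}.

In Case III, $F^{(0)}=0$ and $L_0I^{(0)}=0$, so the logarithms do not contribute to the terms $x^4$. In all cases these terms therefore give $3F_1=L_0I_1-q_1J_0$. The terms $x^2$ in \eqref{id1} give $2J_0=-L_0I_0$, and the second identity follows.
\end{proof}

\subsection{Time integrals}

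\begin{proposition}\label{prop:F1}
In Case I, $F_1=0$. In Cases II and III, $F_1=h_1/(48\pi^2r_0^2)$.
\end{proposition}

\begin{proof}
All limits below are taken in distributions on $\s^2\setminus\{n'\}$. Let $D=T\partial_T$.

\emph{Step 1: the time integral.} Call $\Phi(T,n)$ \emph{decaying} if, for every $\varphi\in C_c^\infty(0,\infty)$,
\[
\int\Phi(T,\cdot)\,\varphi(T/\rho)\,dT=O(\rho^{-1-\delta})\qquad\text{as }\rho\to\infty .
\]
If $\Phi$ is decaying, then so are $D\Phi$ and $L_0\Phi$.

Suppose that $\Phi=\Syn[\Phi_\ell]$ with $\Phi_\ell=O_*(1)$ and $\Phi_\ell(z)-\Phi_\ell(0)=O_*(z^{1+\delta})$. Then $\Phi$ is decaying. Indeed, the $\ell$-th term of the integral above is a multiple of $\rho\int_0^\infty\Phi_\ell(z)\hat\varphi(\rho z)\,dz$, where $\hat\varphi$ is the cosine transform. Since $\int_0^\infty\hat\varphi\,dz=\frac\pi2\varphi(0)=0$, we may subtract $\Phi_\ell(0)$.

Fix $\chi\in C_c^\infty([0,\infty))$ with $\chi=1$ near $0$. For $\Phi$ smooth up to $T=0$, put
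\[
\langle\Phi\rangle=\lim_{\rho\to\infty}\int_0^\infty T\,\chi(T/\rho)\,\Phi\,dT .
\]
If $\Phi$ is decaying, the limit exists, because $\rho\partial_\rho$ of the integral is $O(\rho^{-\delta})$. Integration by parts then gives
\begin{equation}\label{rules}
\langle D\Phi\rangle=-2\langle\Phi\rangle,\qquad \langle\partial_T^2\Phi\rangle=\Phi|_{T=0}.
\end{equation}

\emph{Step 2: the integrated equation.} Let $\tilde u=u$ in Case I, and $\tilde u=L_0u$ in Cases II and III. Then $\tilde u$ solves \eqref{id3}. Since $L_0$ annihilates the spherical mean when $U\equiv0$, only modes with $\gamma_\ell>1$ occur in $\tilde u$. Thus $\tilde u=\tilde u_0(T,n)+x\tilde u_1(T,n)+O(x^{1+\delta})$. By \eqref{ucoef} and Proposition \ref{prop:g}(iii), $\tilde u_0$ and $\tilde u_1$ are decaying.

For functions of $T=x\tau$,
\[
\vartheta(x^j\Phi)=x^{j+1}h\,(D+j)\Phi,\qquad \partial_\tau^2(x^j\Phi)=x^{j+2}\partial_T^2\Phi .
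\]
The terms $x^3$ and $x^4$ of \eqref{id3} are therefore two linear equations for $\tilde u_0$ and $\tilde u_1$, valid for all $T$. We apply $\langle\cdot\rangle$ to them. By \eqref{rules}, the map $x^j\Phi\mapsto x^{j-2}\langle\Phi\rangle$ commutes with $\vartheta$, and it sends $\partial_\tau^2(x^j\Phi)$ to $x^j\Phi|_{T=0}$. Put
\[
\mathcal K_i=\langle\tilde u_i\rangle,\qquad \tilde I_i=\tilde u_i|_{T=0},\qquad \mathcal K=x^{-2}\mathcal K_0+x^{-1}\mathcal K_1,\qquad \tilde I=\tilde I_0+x\tilde I_1 .
\]
The two equations become
\begin{equation}\label{Keq}
\vartheta^3\mathcal K-4V\vartheta\mathcal K-2(\vartheta V)\mathcal K=-4q\,\vartheta\tilde I-2(\vartheta q)\tilde I+O(x^3).
\end{equation}
We have $\vartheta x^{-2}=-2x^{-1}-2h_1+O(x)$, $\vartheta^3x^{-2}=2h_1x^2+O(x^3)$ and
\[
\vartheta V=2x^3L_0+x^4(5h_1L_0+3U_1)+O(x^5).
\]
So the contribution of $\mathcal K_0$ to the left-hand side of \eqref{Keq} is
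\[
4xL_0\mathcal K_0+2x^2(h_1+U_1+3h_1L_0)\mathcal K_0+O(x^3).
\]
The contribution of $\mathcal K_1$ is $(4-4)x^2L_0\mathcal K_1+O(x^3)$, so $\mathcal K_1$ drops out. The right-hand side is $-2x^2(2\tilde I_1+q_1\tilde I_0)+O(x^3)$. Hence
\begin{equation}\label{Kres}
L_0\mathcal K_0=0,\qquad 2\tilde I_1+q_1\tilde I_0=-(h_1+U_1)\,\mathcal K_0 .
\end{equation}
In Case I, we apply $L_0$ to the second identity. By \eqref{Fco}, this gives $F_1=0$.

\emph{Step 3: the boundary term.} In Cases II and III we have $U_1=0$, and \eqref{Fco} and \eqref{Kres} give $6F_1=-h_1\mathcal K_0$, where $\mathcal K_0=\langle L_0u_0\rangle$. The terms $x^3$ of \eqref{id3}, for $u$ itself, read
\begin{equation}\label{zero}
(D+2)(D+1)Du_0=4(D+1)L_0u_0-4\,\partial_T^2Du_0 .
\end{equation}
In the near-horizon geometry, the mode $\ell=0$ has $p=e^{-z/y}$, so $\gd_{0,0}=(1-e^{-2z})/(2z)$. The spherical mean of $u_0$ is thus $(16\pi^2r_0^2)^{-1}\log(1+4T^{-2})$. It follows that $u_0-c_*T^{-2}$ is decaying, where $c_*=(4\pi^2r_0^2)^{-1}$.

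Apply $\langle\cdot\rangle$ to \eqref{zero}. The last term gives a multiple of $Du_0|_{T=0}=0$, and the first term on the right gives $-4\mathcal K_0$. On the left, put $\Phi=(D+1)Du_0$, which equals $2c_*T^{-2}$ up to a decaying function. Since $T(D+2)\Phi=\partial_T(T^2\Phi)$,
\[
\langle(D+2)\Phi\rangle=-\lim_{\rho\to\infty}\int\rho^{-1}\chi'(T/\rho)\,T^2\Phi\,dT=2c_* .
\]
So $\mathcal K_0=-c_*/2$, and $F_1=h_1c_*/12=h_1/(48\pi^2r_0^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The components of \eqref{Tdef} in the static orthonormal frame at $x=\varepsilon$ depend continuously on finitely many derivatives of $g^E_\varepsilon$, and on two derivatives of $G_\varepsilon-H_\varepsilon$ at the diagonal. By Proposition \ref{prop:exp}, they converge to those of the near-horizon geometry.

Since $Y$ is null and geodesic, \eqref{Tdef} and \eqref{YY} give
\begin{equation}\label{TYY}
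\TT(Y,Y)=\frac{F[\Gr]|_{\theta=0}}{x^4h^2}-\xi\,\Psi''(x)+\xi\,\mathrm{Ric}(Y,Y)\,\Psi+C(Y,Y).
\end{equation}
The last two terms are a constant plus $O(x^\delta)$. By Lemma \ref{lem:H} and continuity in $\theta$, the values of $I^{(\ell)},F_0,F_1,F^{(\ell)}$ found in \eqref{ucoef} and Propositions \ref{prop:F} and \ref{prop:F1} hold for $\Gr$ at $\theta=0$.

In Cases I and II we have $F_0=F_1=0$; in Case II this is because $h\equiv1$. The functions $\gamma_\ell(\gamma_\ell-1)x^{-2}e_\ell$ and $e_\ell''$ differ by a constant. Hence, up to constants and $O(x^\delta)$,
\[
\frac{F[\Gr]|_{\theta=0}}{x^4h^2}=\sum_{\ell\in\Low}c_\ell\,\xi_{\gamma_\ell}\,e_\ell'',\qquad \Psi''=\sum_{\ell\in\Low}c_\ell\,e_\ell'' .
\]
This proves \eqref{mainI}.

In Case III we have $\mathcal A(1)=\frac12$ and $B_0=h_1$, so $c_0=h_1/(8\pi^2r_0^2)$. Also $F^{(0)}=0$ and $e_0''=x^{-1}$. So \eqref{TYY} equals $(F_1-\xi c_0)x^{-1}+O(x^{\delta-1})$, which is \eqref{mainIII}. \qed

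\section{Application 1: Extremal Reissner--Nordstr\"om black holes}\label{sec:app1}

\begin{proof}[Proof of Theorem \ref{thm:ERN}]
Set $M=1$. Then $\gamma_\ell^2=(2\ell+1)^2+4m^2$, so $\gamma_0=\gamma$ and $\gamma_\ell\ge3$ for $\ell\ge1$. If $m=0$ we are in Case II. If $m>\sqrt3/2$ we are in Case I with $\gamma>2$. In both situations $\Low=\emptyset$, and (i) follows from Theorem \ref{thm:main} and \eqref{Tdec}.

For $0<m\le\sqrt3/2$ we have $\Low=\{0\}$, and we need to compute $B_0$. The static spherically symmetric equation is
\begin{equation}\label{whit}
(xp)''=m^2(1+x^{-1})^2\,xp .
\end{equation}
This is Whittaker's equation in the variable $2mx$, with parameters $-m$ and $\nu=\gamma/2$. The principal solutions at $0$ and at $\infty$ are $x^{-1}M_{-m,\nu}(2mx)$ and $x^{-1}W_{-m,\nu}(2mx)$. So $x^{-\gamma}S_0$ is the constant multiple of $W_{-m,\nu}/M_{-m,\nu}$ that behaves like $x^{-\gamma}/\gamma$ at $0$.

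For $1<\gamma<2$ we use the connection formula \cite[13.14.33]{DLMF},
\[
W_{-m,\nu}=\frac{\Gamma(-\gamma)}{\Gamma(\frac{1-\gamma}2+m)}\,M_{-m,\nu}+\frac{\Gamma(\gamma)}{\Gamma(\frac{1+\gamma}2+m)}\,M_{-m,-\nu}.
\]
Here $M_{-m,\pm\nu}(s)$ is $s^{1/2\pm\nu}$ times a power series with constant term $1$. It follows that
\[
B_0=\frac{(2m)^\gamma\,\Gamma(-\gamma)\,\Gamma(\frac{1+\gamma}2+m)}{\Gamma(1+\gamma)\,\Gamma(\frac{1-\gamma}2+m)} .
\]
Since $\gamma(\gamma-1)\Gamma(-\gamma)=\Gamma(2-\gamma)$, formula \eqref{mainI} gives (ii). The constant $\mathcal C$ is positive because $\gamma<2$ and $\gamma<1+2m$.

For $\gamma=2$, the Frobenius series of \eqref{whit} gives $\hat p_0=1+\frac12x+\frac3{16}x^2+O(x^3)$. The coefficient of $x^2$ in $\hat p_0^{-2}$ is $\frac38$, so $B_0=-\frac38$. Since $\mathcal A(2)=3\pi^2/32$, we get $c_0=-\frac9{1024}$. Finally $e_0''=2\log x+3$ and $\xi_2=\frac3{16}$, which gives (iii). The last claim of the theorem follows from \eqref{Tdec}.
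\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lambda}]
We are in Case III. Insert the value of $h_1$ from \eqref{RNL} into \eqref{mainIII}. The resulting identity does not depend on the unit of length.
\end{proof}

\section{Application 2: General stationary states}\label{sec:app2}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Let $W'$ be the two-point function of the given state, and let $\mathcal D=W'-W$. Both states are Hadamard and have the same commutator, so $\mathcal D$ is smooth and symmetric. We claim that it is of positive type.

Let $\varphi$ be a complex test function, and let $\varphi_t$ be its time translate. By Bochner's theorem, $W'(\bar\varphi,\varphi_t)$ and $W(\bar\varphi,\varphi_t)$ are Fourier transforms of finite positive measures. Call their difference $\nu_\varphi$. The measure belonging to $W$ is carried by an open half-line, which we take to be $(0,\infty)$. So $\nu_\varphi\ge0$ on $(-\infty,0]$, for every $\varphi$.

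Symmetry and stationarity give $\mathcal D(\bar\varphi,\varphi_t)=\mathcal D(\varphi,\bar\varphi_{-t})$. Thus $\nu_\varphi$ is the reflection of $\nu_{\bar\varphi}$, and it is non-negative on $(0,\infty)$ as well. Hence $\mathcal D(\bar\varphi,\varphi)=\nu_\varphi(\R)\ge0$, which proves the claim.

Now let $\varphi$ converge to the $Y$-derivative of a delta distribution. We obtain $YY'\mathcal D\ge0$ on the diagonal. For $\xi=0$ this quantity equals $\TT'(Y,Y)-\TT(Y,Y)$. By Theorem \ref{thm:ERN}, $\TT(Y,Y)\to+\infty$.
\end{proof}

\appendix
\section{Basic estimates}

\begin{lemma}\label{lem:taylor}
Let $N_0\in\{1,2\}$ and $N_0<a<N_0+1$. Suppose that $|\partial_x^j\Phi(x,y)|\le C_0\,y^{j-a-1}$ for $j\le N_0+1$, $y\ge1$ and $0\le xy\le b_0$. Then, for $0<x\le b_0$,
\[
\int_1^{b_0/x}\Phi(x,y)\,dy=\sum_{j\le N_0}\frac{x^j}{j!}\int_1^\infty\partial_x^j\Phi(0,y)\,dy+O(C_0x^a).
\]
\end{lemma}

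\begin{proof}
The Taylor remainder of $\Phi$ in $x$ is $O(C_0x^{N_0+1}y^{N_0-a})$, and its integral over $[1,b_0/x]$ is $O(C_0x^a)$. For $j\le N_0$, we also have $x^j\int_{b_0/x}^\infty y^{j-a-1}dy=O(x^a)$.
\end{proof}

\begin{lemma}\label{lem:outer}
For each fixed $\ell$ and all $\omega\ge0$, we have $|G_{\ell\omega}(b_0,b_0)-G_{\ell0}(b_0,b_0)|\le C\omega^{\alpha_*}$, where $\alpha_*=\min(\alpha_\ell,1)$.
\end{lemma}

\begin{proof}
By \eqref{Gl} we may assume that $\omega\le1$. On $[b_0,x_\infty)$ use the variable $s=\int_x^{x_\infty}(b^2h)^{-1}db\in(0,s_0]$. Then $\vartheta=-\partial_s$, and (A2) gives $q\le Cs^{-4}$.

Let $w_\omega=\vartheta p_{\ell\omega}/p_{\ell\omega}\ge0$ and $d=w_\omega-w_0$. By \eqref{radial},
\[
\vartheta d+(w_\omega+w_0)\,d=\omega^2q .
\]
By Lemma \ref{lem:ric}(c), $0\le d(s_0)\le C\omega^{\alpha_*}$. Hence $0\le d\le C(\omega^{\alpha_*}+\omega^2s^{-3})$. Since $p_{\ell0}$ is non-decreasing in $x$, formula \eqref{Gl} gives
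\[
0\le G_{\ell0}(b_0,b_0)-G_{\ell\omega}(b_0,b_0)\le\int_0^{s_0}\Big(1-e^{-2\int_s^{s_0}d}\Big)ds\le C\int_0^{s_0}\min\Big\{1,\ \omega^{\alpha_*}+\frac{\omega^2}{s^2}\Big\}ds\le C\omega^{\alpha_*}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} P.~R.~Anderson, W.~A.~Hiscock and D.~J.~Loranz, Semiclassical stability of the extreme Reissner--Nordstr\"om black hole, \emph{Phys. Rev. Lett.} 74 (1995), 4365.

\bibitem{AHS} P.~R.~Anderson, W.~A.~Hiscock and D.~A.~Samuel, Stress-energy tensor of quantized scalar fields in static spherically symmetric spacetimes, \emph{Phys. Rev. D} 51 (1995), 4337.

\bibitem{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic, A non-degenerate scattering theory for the wave equation on extremal Reissner--Nordstr\"om, arXiv:1910.07975.

\bibitem{Are} S.~Aretakis, Stability and instability of extreme Reissner--Nordstr\"om black hole spacetimes for linear scalar perturbations II, \emph{Ann. Henri Poincar\'e} 12 (2011), 1491.

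\bibitem{ABOPT} J.~Arrechea, C.~Breen, A.~Ottewill, L.~Pisani and P.~Taylor, The renormalized stress-energy tensor for scalar fields in the Boulware state with applications to extremal black holes, arXiv:2409.04528.

\bibitem{BFFFN} R.~Balbinot, S.~Fagnocchi, A.~Fabbri, S.~Farese and J.~Navarro-Salas, On the quantum stress tensor for extreme 2D Reissner--Nordstr\"om black holes, \emph{Phys. Rev. D} 70 (2004), 064031.

\bibitem{Can} P.~Candelas, Vacuum polarization in Schwarzschild spacetime, \emph{Phys. Rev. D} 21 (1980), 2185.

\bibitem{CT} W.~E.~Couch and R.~J.~Torrence, Conformal invariance under spatial inversion of extreme Reissner--Nordstr\"om black holes, \emph{Gen. Relativ. Gravit.} 16 (1984), 789.

\bibitem{FF} S.~Fagnocchi and S.~Farese, Stress tensor for extreme 2D dilatonic Reissner--Nordstr\"om black holes, \emph{Phys. Rev. D} 72 (2005), 024015.

\bibitem{FLMV} T.~Faulkner, H.~Liu, J.~McGreevy and D.~Vegh, Emergent quantum criticality, Fermi surfaces, and $AdS_2$, \emph{Phys. Rev. D} 83 (2011), 125002.

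\bibitem{Fri} F.~G.~Friedlander, \emph{The wave equation on a curved space-time}, Cambridge University Press, 1975.

\bibitem{FZ} V.~P.~Frolov and A.~I.~Zel'nikov, Killing approximation for vacuum and thermal stress-energy tensor in static space-times, \emph{Phys. Rev. D} 35 (1987), 3031.

\bibitem{GD} I.~M.~Gelfand and L.~A.~Dickey, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian Math. Surveys} 30:5 (1975), 77.

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{HW} S.~Hollands and R.~M.~Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, \emph{Rev. Math. Phys.} 17 (2005), 227.

\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, Almost all extremal black holes in AdS are singular, arXiv:2210.02473.

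\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon, \emph{Phys. Rep.} 207 (1991), 49.

\bibitem{LHA} D.~J.~Loranz, W.~A.~Hiscock and P.~R.~Anderson, Thermal divergences on the event horizons of two-dimensional black holes, \emph{Phys. Rev. D} 52 (1995), 4554.

\bibitem{Mat} J.~Matyjasek, Stress-energy tensor of neutral massive fields in the Reissner--Nordstr\"om spacetime, arXiv:gr-qc/9912020.

\bibitem{Mor} V.~Moretti, Comments on the stress-energy tensor operator in curved spacetime, \emph{Comm. Math. Phys.} 232 (2003), 189.

\bibitem{MTWY} D.~Morgan, S.~Thom, E.~Winstanley and P.~M.~Young, Some general properties of the renormalized stress-energy tensor for static quantum states on $(n+1)$-dimensional spherically symmetric black holes, arXiv:0705.1131.

\bibitem{NZ} H.-D.~Niessen and A.~Zettl, Singular Sturm--Liouville problems: the Friedrichs extension and comparison of eigenvalues, \emph{Proc. London Math. Soc.} 64 (1992), 545.

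\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.

\bibitem{SV} H.~Sahlmann and R.~Verch, Passivity and microlocal spectrum condition, \emph{Comm. Math. Phys.} 214 (2000), 705.

\bibitem{San} K.~Sanders, On the construction of Hartle--Hawking--Israel states across a static bifurcate Killing horizon, \emph{Lett. Math. Phys.} 105 (2015), 575.

\bibitem{Tri} S.~P.~Trivedi, Semiclassical extremal black holes, \emph{Phys. Rev. D} 47 (1993), 4233.

\end{thebibliography}

\end{document}
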